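\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\srk}{srk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Classification strength of Polish groups: the splitting rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 54H05, 54H11; Secondary 03E15, 03C15}
\keywords{Polish group, Borel reduction, Bernoulli shift, Knight's model}

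\begin{abstract}
Allison proved that a non-Archimedean Polish group which classifies $=^+$ must involve $S_\infty$. We weaken both hypotheses. The relation $=^+$ may be replaced by the Bernoulli shift of any permutation group involving $S_\infty$, and hence by a relation strictly below $=^+$. It may also be replaced by the family of Bernoulli shifts of cli permutation groups. The classifying group may be taken from a class that contains the non-Archimedean groups, the cli groups and the isometry groups of locally compact separable metric spaces, and is closed under extensions and inverse limits. The proof uses a rank defined for all Polish groups. All but one of the implications are proved for arbitrary Polish groups; the remaining one is left open in that generality.
\end{abstract}

\maketitle

\section{Introduction}

One way to measure a Polish group is by the classification problems that its actions can solve. For equivalence relations $E$ and $F$ on Polish spaces, write $E\le_B F$ if some Borel map $f$ satisfies $x\mathrel{E}x'\Leftrightarrow f(x)\mathrel{F}f(x')$. A Polish group $G$ \textbf{classifies} $E$ if $E\le_B E^G_Y$, where $E^G_Y$ is the orbit equivalence relation of some continuous action of $G$ on a Polish space $Y$. In the terminology of \cite{Allison}, $G$ is \textbf{stronger in classification strength} than $H$ if it classifies every $E^H_X$. We say that $G$ \textbf{involves} $H$ if a closed subgroup of $G$ has a continuous homomorphism onto $H$. In that case $G$ is stronger than $H$, by results of Mackey and Hjorth.

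Two results describe the groups which involve $S_\infty$. Hjorth \cite{Hjorth2001} showed that they are exactly the Polish groups with an action in which some analytic set contains uncountably many, but not perfectly many, orbits. By Silver's theorem, such a set cannot be the range of a reduction of a Borel equivalence relation. Allison \cite{Allison} treated the Borel relation $=^+$, under which two sequences of reals are equivalent when they have the same range. He proved that a \emph{non-Archimedean} Polish group classifies $=^+$ if and only if it involves $S_\infty$, and he characterized these groups by a rank on countable structures.

We strengthen Allison's theorem in two respects, the first of which is the benchmark. For a closed group $P\le\Sym(N)$ with $N$ countable, let $E_P$ be the orbit equivalence relation of the \textbf{Bernoulli shift} of $P$ on the injective elements of $(2^\omega)^N$. Each $E_P$ is Borel reducible to $=^+$, and $E_{S_\infty}$ is bireducible with it. We will single out one such relation, $E_*$, which lies \emph{strictly} below $=^+$.

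The second is the class of groups. Recall that a Polish group is \emph{cli} if it has a compatible complete left-invariant metric.

\begin{definition}\label{def:C}
Let $\mcC$ be the smallest class of Polish groups, closed under isomorphism, such that:
\begin{enumerate}
\item[(a)] $\mcC$ contains every closed subgroup of $\prod_{n\in\omega}(C_n^\omega\rtimes S_\infty)$, whenever the groups $C_n$ are cli;
\item[(b)] if $N\trianglelefteq G$ is closed and $N,G/N\in\mcC$, then $G\in\mcC$;
\item[(c)] if every identity neighborhood of $G$ contains a closed $N\trianglelefteq G$ with $G/N\in\mcC$, then $G\in\mcC$.
\end{enumerate}
\end{definition}

Clause (a) covers the non-Archimedean groups and the cli groups. It also covers the isometry groups of locally compact separable metric spaces, which by Gao and Kechris \cite[Chapter 6]{GK} have this form with each $C_n$ locally compact.

Here is the main result. The \emph{splitting rank} $\srk(G)$ is defined in Section \ref{sec:rank} for every Polish group.

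\begin{theorem}\label{thm:main}
For $G\in\mcC$ the following are equivalent:
\begin{enumerate}
\item $G$ does not involve $S_\infty$;
\item $\srk(G)<\infty$;
\item $\srk(G)<\omega_1$;
\item $G$ does not classify $E_P$ for any $P$ which involves $S_\infty$;
\item $G$ does not classify $E_*$;
\item there is a cli permutation group $P$ such that $G$ does not classify $E_P$;
\item $G$ does not classify $=^+$.
\end{enumerate}
For an arbitrary Polish group $G$, conditions (2) and (3) are equivalent and imply all the others, and every condition implies (1).
\end{theorem}

The equivalence of (1) and (7) for non-Archimedean $G$ is Allison's theorem. Conditions (4), (5) and (6) are new already for these groups. Condition (6) gives the following.

\begin{corollary}\label{cor:sup}
A non-Archimedean Polish group which is stronger than every non-Archimedean cli group involves $S_\infty$. In particular, there is no strongest group among the non-Archimedean Polish groups not involving $S_\infty$.
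\end{corollary}

The statement one would most like is Theorem \ref{thm:main} for all Polish groups. The only missing implication is (1)$\Rightarrow$(2), and we neither prove nor refute it. What we prove for every Polish group is that infinite rank at an \emph{open subgroup} forces involvement of $S_\infty$ (Theorem \ref{thm:involve}). Thus we leave open whether an arbitrary Polish group classifying $=^+$ involves $S_\infty$.

Several ideas come from earlier work. The splitting rank combines Allison's disjointifying rank with the balanced rank of Allison and Panagiotopoulos \cite{AP}. Obtaining $S_\infty$ from a generic coloring goes back to \cite{Hjorth2002,BFKL}. The case distinction in Lemma \ref{lem:pair}, and the use of supports in Section \ref{sec:shift}, adapt arguments of \cite{Allison}. Bernoulli shifts were used as obstructions to classification by cli groups in \cite{KMPZ}, and by $\alpha$-balanced groups in \cite{AP}. Our proofs do not depend on the main theorem of \cite{Allison}.

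\section{Preliminaries}

\subsection{Polish groups}
Throughout, a \emph{neighborhood} in a Polish group is a symmetric open neighborhood of the identity. If $G$ acts on a set, then $G_a$ is the stabilizer of $a$ and $G_D$ is the pointwise stabilizer of $D$. We use that Polish groups are complete in the two-sided uniformity, and that continuous surjective homomorphisms between them are open.

\begin{fact}[Mackey, Hjorth; see {\cite[Section 1]{Allison}}]\label{fact:mackey}
If $G$ involves $H$, then $G$ classifies every $E^H_X$. In particular, a Polish group involving $S_\infty$ classifies $=^+$.
\end{fact}

\subsection{Bernoulli shifts}
Let $P\le\Sym(N)$ be closed. Let $X_P$ be the dense $G_\delta$ set of injections in $(2^\omega)^N$, with the action $(\pi x)(n)=x(\pi^{-1}n)$. The orbit of $x$ is determined by the countable set of pairs $(P\bar a,\,x\circ\bar a)$, for $\bar a\in N^{<\omega}$. Indeed, if $x$ and $y$ give the same set, then $y^{-1}\circ x$ is a permutation preserving every $P$-orbit of tuples, so it belongs to $P$. Hence $E_P\le_B{=^+}$.

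A \emph{box based on} a finite set $w\subseteq N$ is a set $\{x: x(a)\in O_a\text{ for all }a\in w\}$, where each $O_a\subseteq 2^\omega$ is nonempty and open. Call $\pi\in P$ \emph{$w$-compatible} if $\pi a=b$ with $a,b\in w$ implies $a=b$. If $O$ is a box based on $w$ and $\pi$ is $w$-compatible, then $O\cap\pi^{-1}O\ne\emptyset$.

We use the following form of orbit continuity, due to Hjorth.

\begin{fact}[{\cite[Lemma 2.5]{LP}}]\label{fact:oc}
Let $f$ be a Baire measurable homomorphism from $E^P_X$ to $E^G_Y$. There is a comeager $C\subseteq X$ with the following property. For every $x_0\in C$ and every neighborhood $U$ in $G$, there are an open $O\ni x_0$ and a neighborhood $U'$ in $P$ such that every $x\in O\cap C$ satisfies $f(\pi x)\in Uf(x)$ for comeager many $\pi\in U'$.
\end{fact}

\section{A rank function for Polish groups}\label{sec:rank}

\subsection{The splitting rank}

\begin{definition}
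Let $V,U$ be neighborhoods in $G$. We declare $\srk(V,U)\le\alpha$ if either $U\subseteq V$, or there is a neighborhood $W$ such that
\[\min\{\srk(V,gWg^{-1}),\ \srk(V,g^{-1}Wg)\}<\alpha\qquad\text{for every }g\in U.\]
As usual, $\srk(V,U)$ is the least such ordinal, or $\infty$ if there is none. We write $V\perp U$ when $\srk(V,U)=\infty$. Finally, $\srk(G)=\sup_V(\srk(V,G)+1)$.
\end{definition}

By induction, $\srk(V,U)$ is increasing in $U$, decreasing in $V$, and invariant under simultaneous conjugation. So a witness $W$ can always be shrunk. If $V$ and $U$ lie in an open subgroup, the rank may be computed in that subgroup.

Deleting the second term of the minimum gives the balanced rank of \cite{AP}, which is countable exactly for cli groups \cite[Theorem 1.2]{AP}. Thus \emph{cli groups have countable splitting rank}.

\begin{lemma}\label{lem:split}
Fix a neighborhood $V$.
\begin{enumerate}
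\item If $V\perp U$, then $U\not\subseteq V$, and for every neighborhood $W$ there is $g\in U$ with $V\perp gWg^{-1}$ and $V\perp g^{-1}Wg$.
\item Let $\mcU$ be a family of neighborhoods, none contained in $V$. Suppose that for every $U\in\mcU$ and every $W$ there is $g\in U$ such that each of $gWg^{-1}$ and $g^{-1}Wg$ contains a member of $\mcU$. Then $V\perp U$ for all $U\in\mcU$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) failed for some $W$, then $W$ would witness an ordinal bound on $\srk(V,U)$. If (2) failed, a member of $\mcU$ of least rank would give a contradiction.
\end{proof}

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item If $\srk(V,U)<\infty$, then $\srk(V,U)<\omega_1$. Hence $\srk(G)<\infty$ implies $\srk(G)<\omega_1$.
\item If $\phi:G\to H$ is a continuous homomorphism, then $\srk(\phi^{-1}V,\phi^{-1}U)\le\srk(V,U)$. If $\phi$ is onto, then also $\srk(V,\phi U')\le\srk(\phi^{-1}V,U')$ for neighborhoods $U'$ in $G$.
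\item If $G$ involves $S_\infty$, then $\srk(G)=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), induct on the rank. Let $W$ be a witness and choose $W_1$ with $W_1^3\subseteq W$. For $g\in g_0W_1\cap W_1g_0$ we have
\[gW_1g^{-1}\subseteq g_0Wg_0^{-1}\quad\text{and}\quad g^{-1}W_1g\subseteq g_0^{-1}Wg_0.\]
Countably many sets $g_0W_1\cap W_1g_0$ with $g_0\in U$ cover $U$, so $W_1$ witnesses a countable bound. The supremum defining $\srk(G)$ may be taken over a countable basis.

Both parts of (2) follow by induction, using the preimage or the image of a witness.

By (2), the rank does not increase on passing to closed subgroups or quotients. So for (3) we may assume $G=S_\infty$. Apply Lemma \ref{lem:split}(2) to $V=G_0$ and the groups $G_u$ with $u$ finite and $0\notin u$. Given a finite $w\supseteq u\cup\{0\}$, take $g\in G_u$ with $gw\cap w=u$.
\end{proof}

The next lemma replaces the transitivity of Allison's closure operator.

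\begin{lemma}\label{lem:trans}
If $V\perp U$ and $\srk(V',U)<\infty$, then $V\perp U^3\cap V'$.
\end{lemma}

\begin{proof}
Induct on $\srk(V',U)$, for all $U$ at once. The case $U\subseteq V'$ is clear. Otherwise take a witness $W$ with $W^3\subseteq U$. By Lemma \ref{lem:split}(1), some $g\in U$ satisfies $V\perp gWg^{-1}$ and $V\perp g^{-1}Wg$. One of these two conjugates, say $U'$, has $\srk(V',U')<\srk(V',U)$. By induction $V\perp (U')^3\cap V'$, and $(U')^3\subseteq U^3$.
\end{proof}

\subsection{Extensions}

\begin{proposition}\label{prop:ext}
Let $N\trianglelefteq G$ be closed. If $\srk(N)<\infty$ and $\srk(G/N)<\infty$, then $\srk(G)<\infty$.
\end{proposition}

\begin{proof}
Assume $\srk(G)=\infty$ and $\srk(G/N)<\infty$. Let $B_r$ be the open ball of radius $r$ about the identity in a compatible left-invariant metric, scaled so that $B_2\perp G$. Let $\mcU$ be the nonempty family of all $U$ such that $B_r\perp U$ for some $r>1$. We verify the hypothesis of Lemma \ref{lem:split}(2), in the group $N$, for the neighborhood $B_1\cap N$ and the family $\{U^4\cap N:U\in\mcU\}$. This gives $\srk(N)=\infty$.

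Suppose $B_r\perp U$ with $r>1$. Any given neighborhood in $N$ contains $W^{12}\cap N$ for some neighborhood $W$ in $G$. Choose $\eta>0$ with $r-2\eta>1$ and $B_\eta\subseteq U\cap W$. Lemma \ref{lem:basic}(2) gives $\srk(NB_\eta,G)<\infty$, so by Lemma \ref{lem:trans},
\[B_r\perp U^3\cap NB_\eta.\]
Every element of the set on the right has the form $ne$ with $e\in B_\eta$ and $n\in U^4\cap N$. That set is not contained in $B_r$, so $U^4\cap N\not\subseteq B_1$.

Next choose $g=ne$ in that set with $B_r\perp gWg^{-1}$ and $B_r\perp g^{-1}Wg$. The first relation gives $nW^3n^{-1}\in\mcU$. Conjugating the second by $e$ gives $eB_re^{-1}\perp n^{-1}Wn$. Since $B_{r-2\eta}\subseteq eB_re^{-1}$, we obtain $n^{-1}Wn\in\mcU$. The corresponding members of our family lie in $n(W^{12}\cap N)n^{-1}$ and $n^{-1}(W^{12}\cap N)n$, as required.
\end{proof}

\section{Amalgamation and involving $S_\infty$}

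This section proves the following theorem, in which $G$ is unrestricted.

\begin{theorem}\label{thm:involve}
If a Polish group $G$ has an open subgroup $V_0$ with $V_0\perp G$, then $G$ involves $S_\infty$.
\end{theorem}

Let $G$ act on the countable set $I=G/V_0$. For $a\in I$, write $a\perp U$ for $G_a\perp U$. Thus $a\perp U$ is equivalent to $ga\perp gUg^{-1}$, and it implies that $U$ does not fix $a$.

\subsection{Amalgamating two points}

\begin{lemma}\label{lem:pair}
Suppose $a\perp U$ and $b\perp U$. For every neighborhood $W$ there is $g\in U^8$ with $g^{-1}a\perp W$ and $gb\perp W$.
\end{lemma}

\begin{proof}
We first find $g_0\in U^2$ such that $b''=g_0b$ satisfies
\begin{equation}\label{eq:mutual}
a\perp U^5\cap G_{b''}\quad\text{and}\quad b''\perp U\cap G_a.
\end{equation}
By Lemma \ref{lem:split}(1) there is $k\in U$ such that $b'=kb$ satisfies $b'\perp U\cap G_a$. If $a\perp U^5\cap G_{b'}$, take $g_0=k$.

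Otherwise put $W_1=U\cap G_a\cap G_{b'}$, and choose $t\in U$ with $a\perp tW_1t^{-1}$ and $ta\perp W_1$. The first relation gives $a\perp U^3\cap G_{tb'}$. We claim that $tb'\perp W_1$. If not, Lemma \ref{lem:trans} gives $ta\perp W_1^3\cap G_{tb'}$. Conjugating by $t^{-1}$ yields $a\perp U^5\cap G_{b'}$, contrary to assumption. So $g_0=tk$ satisfies \eqref{eq:mutual}.

Now apply Lemma \ref{lem:split}(1) to each half of \eqref{eq:mutual}. We obtain $h\in U^5\cap G_{b''}$ with $a\perp (hg_0)W(hg_0)^{-1}$, and $h'\in U\cap G_a$ with $h'b''\perp W$. Put $g=h'hg_0$. Since $h$ fixes $b''$, we have $gb=h'b''\perp W$. Since $h'$ fixes $a$, we have $a\perp gWg^{-1}$.
\end{proof}

The last paragraph uses that $V_0$ is a subgroup: an element of $G_a$ normalizes $G_a$. A general neighborhood is not normalized by its own elements. This is what prevents the proof from giving (1)$\Rightarrow$(2) of Theorem \ref{thm:main} for all Polish groups.

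\subsection{Amalgamating finite sequences}
Iterating Lemma \ref{lem:pair} increases the power of $U$. Since $G$ need not have small subgroups, we must keep track of this growth.

A \emph{gauge} is a function $\rho:G\to[0,\infty]$ such that $\rho(1)=0$, $\rho(g^{-1})=\rho(g)$, $\rho(gh)\le\rho(g)+\rho(h)$, and $\{\rho<\delta\}$ is open for every $\delta>0$. Finite sums and positive multiples of gauges are gauges. So are ${}^h\rho(g)=\rho(h^{-1}gh)$ and, for finite $D\subseteq I$, the function $\rho_D$ which equals $\rho$ on $G_D$ and $\infty$ elsewhere. The distance to the identity in a compatible left-invariant metric is a gauge.

Define the \emph{cost} of a point, and of a finite sequence $\bar a=(a_1,\dots,a_m)$, by
\[|a|_\rho=\inf\{\delta>0: a\perp\{\rho<\delta\}\},\qquad
|\bar a|_\rho=\sum_{i=1}^m|a_i|_{\rho_{\{a_1,\dots,a_{i-1}\}}}.\]
Cost is increasing in $\rho$, and $|h\bar a|_{{}^h\rho}=|\bar a|_\rho$. If $|\bar a|_{\rho_D}<\infty$, then the entries of $\bar a$ are distinct and lie outside $D$.

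\begin{lemma}\label{lem:amalg}
Suppose $\bar a$ and $\bar b$ have finite $\rho$-cost. For every gauge $\tau$ and every $\epsilon>0$ there is $g\in G$ with
\[\rho(g)<8(|\bar a|_\rho+|\bar b|_\rho)+\epsilon,\qquad |g^{-1}\bar a|_\tau<\epsilon,\qquad |g\bar b|_\tau<\epsilon.\]
\end{lemma}

\begin{proof}
Induct on the total length, for all $\rho,\tau,\epsilon$ at once. If both sequences have length one, apply Lemma \ref{lem:pair} with $W=\{\tau<\epsilon/2\}$ and $U=\{\rho<\delta\}$, where $\delta$ is slightly larger than both costs. If the total length is one, use Lemma \ref{lem:split}(1) instead. If it is zero, take $g=1$.

Replacing $g$ by $g^{-1}$ exchanges the roles of the sequences. So we may assume $\bar a=\bar a'a$ with $\bar a'$ nonempty. Put $\sigma=\rho_{\bar a'}$ and $\eta=\epsilon/10$, and note that $|\bar a|_\rho=|\bar a'|_\rho+|a|_\sigma$. The induction hypothesis for $\bar a'$ and $\bar b$, with $\tau+\sigma$ in place of $\tau$, gives $g_1$ with
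\[\rho(g_1)<8(|\bar a'|_\rho+|\bar b|_\rho)+\eta,\qquad |g_1^{-1}\bar a'|_\tau<\eta,\qquad |g_1\bar b|_\sigma<\eta.\]
Apply it again to $a$ and $g_1\bar b$, with $\sigma$ in place of $\rho$ and $\tau'=\tau+({}^{g_1}\tau)_{\bar a'}$ in place of $\tau$. This gives $g_2$ with
\[\sigma(g_2)<8|a|_\sigma+9\eta,\qquad |g_2^{-1}a|_{\tau'}<\eta,\qquad |g_2g_1\bar b|_{\tau'}<\eta.\]
Let $g=g_2g_1$. The bounds on $\rho(g)$ and $|g\bar b|_\tau$ follow. As $\sigma(g_2)$ is finite, $g_2$ fixes $\bar a'$, and therefore
\[|g^{-1}\bar a|_\tau=|g_1^{-1}\bar a'|_\tau+|g_2^{-1}a|_{({}^{g_1}\tau)_{\bar a'}}<2\eta.\qedhere\]
\end{proof}

\subsection{A homogeneous coloring}
Let $C\subseteq I$ be finite and let $c:C\to\omega$. Call a pair $(D,\rho)$ \emph{strong in $C$} if $D\subseteq C$, $\rho=\rho_D$, and $C\setminus D$ has an enumeration of $\rho$-cost less than $1$.

A \emph{node over $c$} is a tuple $\nu=(h,D,\rho,s)$ such that:
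\begin{itemize}
\item $h\in G$, and both $(D,\rho)$ and $(hD,{}^h\rho)$ are strong in $C$;
\item $s$ is a finite partial injection of $\omega$, and $c(ha)=s(c(a))$ for all $a\in D$.
\end{itemize}
Put $[\nu]=\{hu:\rho(u)\le34\}$. Every element of $[\nu]$ agrees with $h$ on $D$. The tuple $\nu^{-1}=(h^{-1},hD,{}^h\rho,s^{-1})$ is also a node, and $[\nu^{-1}]=[\nu]^{-1}$.

\begin{lemma}\label{lem:child}
Let $\nu=(h,D,\rho,s)$ be one of finitely many nodes over $c:C\to\omega$. Let $t\supseteq s$ be a finite partial injection and let $V$ be a neighborhood. Then there is a finite extension $c'$ of $c$, over which all the given nodes remain nodes, and a node $\nu'=(h',C,\rho',s')$ over $c'$ with
\[s'\supseteq t,\qquad [\nu']\subseteq[\nu],\qquad [\nu']\subseteq h'V.\]
\end{lemma}

\begin{proof}
Extend $t$ to a finite partial injection $s'$ defined on $c(C)$. Choose a gauge $\rho'=\rho'_C$ such that $\rho'\ge2\rho$, $\{\rho'\le34\}\subseteq V$, and $\rho'$ dominates both gauges of every given node.

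Let $\bar a$ enumerate $C\setminus hD$ and let $\bar b$ enumerate $h(C\setminus D)$, each with ${}^h\rho$-cost less than $1$. For a small $\epsilon\in(0,1)$, Lemma \ref{lem:amalg} with $\tau=\rho'+{}^h\rho'$ gives $g$ such that
\[{}^h\rho(g)<17,\qquad |g^{-1}\bar a|_{{}^h\rho'}<\epsilon,\qquad |g\bar b|_{\rho'}<\epsilon.\]
Then $g$ fixes $hD$ pointwise, and $g\bar b$ is disjoint from $C$. Put $h'=gh$ and $C'=C\cup h'C$. Extend $c$ by setting $c'(h'a)=s'(c(a))$ for $a\in C\setminus D$. The same equation already holds for $a\in D$.

The set $C'\setminus C$ is enumerated by $g\bar b$, and $C'\setminus h'C$ is enumerated by $\bar a$. The two cost estimates therefore show that $\nu'$ is a node. Each strong pair belonging to a given node stays strong if $\epsilon$ is small enough. Indeed, appending $g\bar b$ to its enumeration adds at most $|g\bar b|_{\rho'}<\epsilon$ to the cost.

Finally, $h'=hu_0$ with $\rho(u_0)<17$, and $\rho'(u)\le34$ implies $\rho(u)\le17$. Hence $[\nu']\subseteq[\nu]$.
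\end{proof}

Call $\nu'$ a \emph{forward child} of $\nu$. A \emph{backward child} is obtained by applying the lemma to $\nu^{-1}$ and $t^{-1}$ and inverting the result.

\begin{proof}[Proof of Theorem \ref{thm:involve}]
Give the coset $a_0=V_0$ the color $0$, and put $C_0=\{a_0\}$. Since $a_0\perp G$, the tuple $(1,\emptyset,0,\emptyset)$ with the zero gauge is a node.

Fix a decreasing neighborhood basis $(V_k)_{k\ge1}$. At stage $k$, apply Lemma \ref{lem:child} to the current coloring with $V=V_k$. By bookkeeping, arrange that for each node ever created, each finite partial injection $t$ extending its last coordinate, and each direction, a corresponding child is created at infinitely many stages. Let $c:C_\infty\to\omega$ be the union of the colorings.

Let $\Sigma$ be the set of $\sigma\in S_\infty$ with the following property: every node whose last coordinate is contained in $\sigma$ has forward and backward children, created at arbitrarily late stages, whose last coordinates are contained in $\sigma$. By construction, $\Sigma$ is a countable intersection of dense open sets.

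For $\sigma\in\Sigma$, choose a sequence of nodes $\nu_m=(h_m,D_m,\rho_m,s_m)$ with $s_m\subseteq\sigma$, each a child of the preceding one, alternately forward and backward. The sets $[\nu_m]$ decrease. Suppose $\nu_m$ was created at stage $k$ and $n\ge m$. Then $h_m^{-1}h_n\in V_k$ if $\nu_m$ is a forward child, and $h_mh_n^{-1}\in V_k$ if it is a backward child. So $(h_m)$ converges to some $h\in G$, which agrees with $h_m$ on $D_m$. The sets $D_m$ exhaust $C_\infty$ because of the forward steps, and the sets $h_mD_m$ do so because of the backward steps. Thus
\[hC_\infty=C_\infty\quad\text{and}\quad c\circ h=\sigma\circ c\ \text{ on }C_\infty.\]
In particular $\sigma(0)$ is a value of $c$ for every $\sigma\in\Sigma$, so $c$ is onto.

Let $H$ be the closed subgroup of $G$ preserving $C_\infty$ and its partition into color classes. The action of $H$ on these classes is a continuous homomorphism $H\to S_\infty$. Its image is a subgroup containing the comeager set $\Sigma$, and hence is all of $S_\infty$.
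\end{proof}

\begin{corollary}\label{cor:C}
If $G\in\mcC$ does not involve $S_\infty$, then $\srk(G)<\infty$.
\end{corollary}

\begin{proof}
We follow the clauses of Definition \ref{def:C}. In case (a), $G$ has a basis of neighborhoods $V=\phi^{-1}(V')$, where $\phi$ is a continuous homomorphism from an open subgroup $U\le G$ into a finite product of the groups $C_n$. Such a product is cli, so $\srk(V,U)<\infty$ by Lemma \ref{lem:basic}(2). Theorem \ref{thm:involve} gives $\srk(U,G)<\infty$. If $V\perp G$, then Lemma \ref{lem:trans} would give $V\perp U$, a contradiction.

For the other clauses, note that no closed subgroup or quotient of $G$ involves $S_\infty$. Case (b) then follows from Proposition \ref{prop:ext}. In case (c), every neighborhood contains the preimage of a neighborhood in one of the quotients $G/N$, and Lemma \ref{lem:basic}(2) applies.
\end{proof}

\section{Supports and Bernoulli shifts}\label{sec:shift}

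\subsection{Bounding the rank of a shift}
Fix a closed group $P\le\Sym(N)$. We use a version of the splitting rank which only sees compatible permutations.

\begin{definition}
For $n\in N$ and finite $u\subseteq N$, declare $r(n,u)\le\alpha$ if there is a finite $w\supseteq u$ such that every $w$-compatible $\pi\in P_u$ satisfies
\[\pi n=n\quad\text{or}\quad\min\{r(n,\pi w),\ r(n,\pi^{-1}w)\}<\alpha.\]
Let $r(n,u)$ be the least such ordinal, or $\infty$ if there is none.
\end{definition}

\begin{theorem}\label{thm:obstruction}
Let $G$ be any Polish group with $\srk(G)<\infty$. If $G$ classifies $E_P$, then $r(n,\emptyset)<\srk(G)$ for every $n\in N$.
\end{theorem}

Write $X=X_P$, and fix a Borel reduction $f$ of $E_P$ to some $E^G_Y$. For a nonempty open $O\subseteq X$, we say that:
\begin{itemize}
\item $u$ \emph{supports} $U$ on $O$ if, for comeager many $(x,\pi)\in O\times P_u$,
\[\pi x\in O\ \Longrightarrow\ f(\pi x)\in Uf(x);\]
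\item $V$ \emph{detects} $n$ on $O$ if, for comeager many $(x,\pi)\in O\times P$,
\[\pi x\in O\ \text{ and }\ f(\pi x)\in Vf(x)\ \Longrightarrow\ \pi n=n.\]
\end{itemize}
The sets involved are Boolean combinations of analytic sets, so they have the Baire property. Both notions pass to nonempty open subsets of $O$, and the first passes to finite supersets of $u$. By Fact \ref{fact:oc} and Kuratowski--Ulam, for each $U$, every nonempty open set contains a box on which $U$ is supported by some finite set.

\begin{lemma}\label{lem:detect}
For each $n\in N$, some neighborhood $V$ detects $n$ on some nonempty open set.
\end{lemma}

\begin{proof}
Call $x$ \emph{good} if there are an open $O\ni x$ and a neighborhood $V$ such that the implication defining detection holds at $x$ for comeager many $\pi$. We may take $O$ and $V$ from countable bases. By Kuratowski--Ulam, it is enough to show that the good points form a nonmeager set.

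Suppose not. Choose dense open sets $D_k$ such that $C_0=\bigcap_kD_k$ contains no good point and $f$ is continuous on $C_0$. Let $C$ be the comeager set of $x\in C_0$ such that $\pi x\in C_0$ for comeager many $\pi$. If $x\in C$, then $\pi x\in C$ for comeager many $\pi$. Fix $x_0\in C$, and enumerate its range as $(z_k)_{k\in\omega}$. Fix compatible complete metrics on $X$ and $G$, and put $O_0=X$ and $g_0=1$.

We construct $x_k\in C$, open sets $O_k\ni x_k$, and $g_k\in G$ such that:
\begin{itemize}
\item $f(x_k)=g_kf(x_0)$, and $g_{k+1}$ is within $2^{-k}$ of $g_k$;
\item $\overline{O_{k+1}}\subseteq O_k\cap D_k$, and $O_{k+1}$ has diameter less than $2^{-k}$;
\item $y(n)\ne z_k$ for all $y\in O_{k+1}$.
\end{itemize}
If $x_k(n)\ne z_k$, keep $x_k$ and $g_k$ and shrink $O_k$. Otherwise take $V$ so small that $Vg_k$ lies within $2^{-k}$ of $g_k$. As $x_k$ is not good, there is $\pi$ with $\pi n\ne n$, $\pi x_k\in O_k\cap C$, and $f(\pi x_k)\in Vf(x_k)$. Put $x_{k+1}=\pi x_k$. Injectivity of $x_k$ gives $x_{k+1}(n)\ne z_k$, so suitable $g_{k+1}$ and $O_{k+1}$ exist.

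The points $x_k$ converge to some $x\in C_0$, and $f(x)=(\lim_k g_k)f(x_0)$. But $x(n)$ is not in the range of $x_0$, so $x$ and $x_0$ are inequivalent. This contradicts the choice of $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
The empty set supports $G$ on every nonempty open set. By Lemma \ref{lem:detect}, it suffices to prove the following.

\begin{claim}
If $u$ supports $U$ on $O$, $V$ detects $n$ on $O$, and $\srk(V,U)\le\alpha$, then $r(n,u)\le\alpha$.
\end{claim}

We induct on $\alpha$. Suppose first that $U\subseteq V$. Shrink $O$ to a box based on some $w\supseteq u\cup\{n\}$, and let $\pi\in P_u$ be $w$-compatible. The pairs $(x,\pi')\in O\times P_u$ with $\pi'x\in O$ and $\pi'n=\pi n$ form a nonempty open set. A generic such pair satisfies $f(\pi'x)\in Uf(x)\subseteq Vf(x)$, so $\pi n=\pi'n=n$. Thus $r(n,u)=0$.

Otherwise let $W$ witness $\srk(V,U)\le\alpha$, and choose $W_1$ with $W_1^3\subseteq W$. After shrinking, $O$ is a box based on some $w\supseteq u$ which supports $W_1$ on $O$. We show that $w$ witnesses $r(n,u)\le\alpha$.

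Let $\pi\in P_u$ be $w$-compatible. We may perturb $\pi$ within $P_u$ without changing $\pi$ or $\pi^{-1}$ on $w$. So by Kuratowski--Ulam, we may assume that $f(\pi x)\in Uf(x)$ for comeager many $x$ in the nonempty open set $O\cap\pi^{-1}O$. Cover $U$ by countably many sets $gW_1\cap W_1g$ with $g\in U$. We obtain one $g\in U$ and a nonempty open $O'\subseteq O\cap\pi^{-1}O$ such that
\begin{equation}\label{eq:cocycle}
f(\pi x)\in(gW_1\cap W_1g)f(x)\qquad\text{for comeager many }x\in O'.
\end{equation}
For generic $(x,\sigma)\in O'\times P_w$ with $\sigma x\in O'$, this applies to both $x$ and $\sigma x$. Hence
\[f(\pi\sigma x)\in gW_1f(\sigma x)\subseteq gW_1^2f(x)\subseteq gW_1^3g^{-1}f(\pi x).\]
It follows that $\pi w$ supports $gWg^{-1}$ on $\pi O'$.

By \eqref{eq:cocycle} we also have $f(\pi^{-1}y)\in g^{-1}W_1f(y)$ for comeager many $y\in\pi O'$. The same computation shows that $\pi^{-1}w$ supports $g^{-1}Wg$ on $O'$.

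Both $O'$ and $\pi O'$ lie in $O$, so $V$ detects $n$ on each. One of $\srk(V,gWg^{-1})$ and $\srk(V,g^{-1}Wg)$ is less than $\alpha$. The induction hypothesis now gives $\min\{r(n,\pi w),r(n,\pi^{-1}w)\}<\alpha$.
\end{proof}

\subsection{Shifts of large rank}

\begin{proposition}\label{prop:infinite}
If $P$ involves $S_\infty$, then $r(n,\emptyset)=\infty$ for some $n\in N$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:basic}(3), $P_v\perp P$ for some finite $v$. Then $P_n\perp P$ for some $n\in v$. Otherwise, applying Lemma \ref{lem:trans} once for each point of $v$ would give $P_v\perp P_v$.

We show that $P_n\perp P_u$ implies $r(n,u)=\infty$. If not, choose a counterexample $u$ with $\alpha=r(n,u)$ least, and let $w$ be a witness. Take $u'$ maximal such that $u\subseteq u'\subseteq w$ and $P_n\perp P_{u'}$. Put $w^+=w\cup\{n\}$. By Lemma \ref{lem:split}(1) there is $\pi\in P_{u'}$ with $P_n\perp P_{\pi w^+}$ and $P_n\perp P_{\pi^{-1}w^+}$. In particular $\pi n\ne n$.

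Suppose $\pi a=b$ with $a,b\in w$. Then $u'\cup\{b\}\subseteq\pi w^+$, so $b\in u'$ by maximality, and therefore $a=b$. Thus $\pi$ is $w$-compatible. By minimality of $\alpha$, both $r(n,\pi w)$ and $r(n,\pi^{-1}w)$ are at least $\alpha$. This contradicts the choice of $w$.
\end{proof}

Our next examples are versions of the automorphism groups of scattered orders used in \cite{AP}. For $0<\alpha<\omega_1$, let $N_\alpha$ be the set of finitely supported functions $\alpha\to\Z$. For $\gamma<\alpha$ and $k\in\Z$, let $R_{\gamma,k}(a,b)$ hold when $a$ and $b$ agree above $\gamma$ and $b(\gamma)-a(\gamma)=k$. Let $P^\alpha$ be the automorphism group of this structure.

\begin{proposition}\label{prop:cli}
The group $P^\alpha$ is cli, and $r(0,\emptyset)\ge\alpha$ for its action on $N_\alpha$. Consequently, no Polish group of splitting rank at most $\alpha$ classifies $E_{P^\alpha}$.
\end{proposition}

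\begin{proof}
For $\beta\le\alpha$, the \emph{$\beta$-block} of $a$ is the set of points agreeing with $a$ at all coordinates $\ge\beta$. A $(\gamma+1)$-block is a $\Z$-indexed union of $\gamma$-blocks, and self-embeddings preserve differences of indices. At a limit, the block of $a$ is the union of its smaller blocks. So, by induction, a self-embedding maps each $\beta$-block onto a $\beta$-block. In particular it is surjective. Thus $P^\alpha$ is closed in $N_\alpha^{N_\alpha}$, which means that it is cli \cite{Gao}.

We prove by induction on $\beta\le\alpha$ that $r(0,u)\ge\beta$ whenever $u$ misses the $\beta$-block of $0$. Let $\gamma<\beta$, and let $w\supseteq u$ be finite. Let $\pi$ add a large integer to coordinate $\gamma$ on the $\beta$-block of $0$, and fix all other points. Then $\pi\in P^\alpha_u$ is $w$-compatible and moves $0$. Both $\pi w$ and $\pi^{-1}w$ miss the $\gamma$-block of $0$, so by induction $r(0,\pi^{\pm1}w)\ge\gamma$. Hence $r(0,u)>\gamma$.

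Take $\beta=\alpha$ and $u=\emptyset$. The last assertion follows from Theorem \ref{thm:obstruction}.
\end{proof}

\subsection{A benchmark below $=^+$}
We use a class of structures from Baldwin, Koerwien and Laskowski \cite{BKL}. Its members are the finite structures with binary functions $f_k$ and binary relations $Q_k$, for $k\in\omega$, such that:
\begin{itemize}
\item each pair $(a,b)$ satisfies exactly one $Q_k$, and then $f_j(a,b)=a$ for all $j>k$;
\item among any three distinct points, one is the value of some $f_k$ at the other two.
\end{itemize}
There are countably many isomorphism types. The class has disjoint amalgamation: on the union of two structures, let the values $f_k(a,b)$ at each new pair list the whole union. Let $\mcM$ be its Fra\"{\i}ss\'e limit, and put $P^*=\Aut(\mcM)$ and $E_*=E_{P^*}$.

The Bernoulli shifts of such groups were studied by Panagiotopoulos and Shani \cite{PS}. The non-reduction below is of the kind proved there, and we include an argument for completeness.

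\begin{proposition}\label{prop:bkl}
The group $P^*$ involves $S_\infty$, and $E_*<_B{=^+}$.
\end{proposition}

\begin{proof}
Fix $n\in\mcM$. Suppose $u\subseteq w$ are finite substructures with $n\in w\setminus u$. Disjoint amalgamation and homogeneity give $\pi\in P^*_u$ with $\pi w\cap w=u$. So Lemma \ref{lem:split}(2) applies to the groups $P^*_u$ with $u$ a finite substructure omitting $n$. Hence $P^*_n\perp P^*$, and $P^*$ involves $S_\infty$ by Theorem \ref{thm:involve}.

It remains to rule out a Borel reduction $f$ of $E_{S_\infty}$ to $E_*$. Given one, $f(x)$ transports $\mcM$ to a structure $\mcM_x$ on a countable set of reals. This structure is a complete invariant for the orbit of $x$.

We use a standard zero--one law. Let $O$ be a box based on $u$, and let $\theta:O\to2^\omega$ be Borel. Suppose $\theta(\sigma x)=\theta(x)$ for comeager many $(x,\sigma)\in O\times(S_\infty)_u$. Then $\theta(x)=\psi(x|_u)$ for some Borel $\psi$ and comeager many $x\in O$. This follows from Kuratowski--Ulam and the topological transitivity of $(S_\infty)_u$ on the remaining coordinates.

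By Fact \ref{fact:oc}, each function $x\mapsto f(x)(n)$ has this form on a family of boxes with dense union. Suppose each of these functions were generically constant on boxes with dense union. Then $\mcM_x$ would generically live inside one fixed countable set of reals. The invariant map $x\mapsto\mcM_x$ would then be generically constant, which is impossible because the orbits are meager. So there are $n,O,u,\psi$ such that $f(x)(n)=\psi(x|_u)$ generically on $O$, and every fiber of $\psi$ is meager in $O|_u$.

For generic $x$ and any injection $e:u\to\omega$ with $x\circ e\in O|_u$, the real $\psi(x\circ e)$ lies in $\mcM_x$. To see this, replace $x$ by a generic $\sigma x$ with $(\sigma x)|_u=x\circ e$.

Fix $e_1,e_2,e_3$ with disjoint ranges. On the box where each $x\circ e_i$ lies in $O|_u$, the reals $z_i=\psi(x\circ e_i)$ are generically distinct elements of $\mcM_x$. After renumbering, there is $k$ such that
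\[z_3=f_k^{\mcM_x}(z_1,z_2)\]
on a nonmeager set. The right side is invariant under the pointwise stabilizer of the ranges of $e_1$ and $e_2$. So it is generically a function of $x\circ e_1$ and $x\circ e_2$ alone. By Kuratowski--Ulam, $\psi$ has a nonmeager fiber, a contradiction.
\end{proof}

\subsection{Proof of the main theorem}
Let $G$ be any Polish group. Conditions (2) and (3) of Theorem \ref{thm:main} are equivalent by Lemma \ref{lem:basic}(1). By Theorem \ref{thm:obstruction} they imply (4), using Proposition \ref{prop:infinite}, and (6), using Proposition \ref{prop:cli}. Proposition \ref{prop:bkl} gives (4)$\Rightarrow$(5). Each of (5) and (6) implies (7), since every $E_P$ reduces to $=^+$. Fact \ref{fact:mackey} gives (7)$\Rightarrow$(1). For $G\in\mcC$, Corollary \ref{cor:C} supplies (1)$\Rightarrow$(2), which proves Theorem \ref{thm:main}.

The first assertion of Corollary \ref{cor:sup} is the contrapositive of (1)$\Rightarrow$(6). The second follows because cli groups have countable rank, and so do not involve $S_\infty$. \qed

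\end{document}
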